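\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}
\newenvironment{exmp}{\medskip\noindent{\bf Example:} }{\medskip}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\der}{\stackrel{\star}{\Rightarrow}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\fam}{\mathcal{G}}
\newcommand{\aut}{\mathcal{A}}

\begin{document}
\title{There Is No Hardest Unambiguous Context-Free Language}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unambiguous context-free languages are studied with respect to reductions and
effective descriptions. By a theorem of Greibach, all context-free languages are
inverse homomorphic images of a single one. Whether the unambiguous languages
have such a hardest member has been an open problem. In this paper it is answered
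in the negative, both for unambiguous context-free and for unambiguous linear
languages, even if arbitrary rational functions are allowed as reductions. The
answer follows from a stronger result: every recursively enumerable family of
unambiguous grammars misses some unambiguous linear language, which can be
constructed effectively. This remains true if the grammars of the family may have
any subexponential ambiguity. The bound is optimal, since for each $c>1$ there is
a decidable family of grammars of ambiguity $O(c^n)$ generating all unambiguous
languages. Finally, we turn to multiple context-free grammars and show that their
unambiguous languages have no hardest member either.
\end{abstract}

\section{Introduction}

Hardest languages were introduced by Greibach~\cite{greibach73}. She exhibited a
context-free language $L_0$ such that every context-free language is, up to the
empty word, of the form $h^{-1}(L_0)$ for a homomorphism $h$. In particular, a
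parser for $L_0$ yields a parser of the same complexity for any context-free
language.

The same question has since been asked for many other families. It is often
phrased as the principality of a \emph{cylinder}; see~\cite{abbn} for the
classical background. There is no hardest language for the deterministic
context-free languages~\cite{greibach74}, for the linear
languages~\cite{boassonnivat}, or for the one-counter languages~\cite{autebert}.
On the other hand, hardest languages exist for conjunctive and Boolean
grammars~\cite{okhotin}, and for LL($k$) grammars in Greibach normal
form~\cite{mrykhinokhotin}. For the families defined by \emph{unambiguous}
grammars, the problem is left open in~\cite{mrykhinokhotin}, and we know of no
later solution.

What sets these families apart is that unambiguity is a promise which cannot be
checked. This leads to a more basic question. Is there a decidable, or at least
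recursively enumerable (r.e.), family of unambiguous grammars which generates all
unambiguous languages? A hardest language would give one. This connection is
familiar from complexity theory, where the corresponding question for the class
UP is unresolved~\cite{hartmanishemachandra}.

The closest earlier results are the undecidability of inherent ambiguity, proved
by Ginsburg and Ullian~\cite{ginsburgullian}, and the determination of its Turing
degree by Reedy and Savitch~\cite{reedysavitch}. They do not answer the question.
Indeed, it is also undecidable whether a context-free language is deterministic,
and yet the LR(1) grammars form a decidable family which generates exactly the
deterministic languages. One has to exclude that each unambiguous language has
\emph{some} grammar, possibly a very unnatural one, whose unambiguity is evident.

In this paper we exclude this. Our starting point is an idea used by Malcher and
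Pighizzini~\cite{malcherpighizzini} to convert grammars for bounded languages
into finite-turn pushdown automata. They attach to each pumpable variable a
\emph{border}, namely the pair of blocks of the input which its pumping enlarges,
and they exploit the fact that borders occurring in one tree cannot cross. We
apply this to a language with infinitely many bounded slices, built from an
instance of Post's correspondence problem as in~\cite{ginsburgullian}. In
Section~\ref{sec:aut} we show that, if the instance has no solution, every grammar
for this language must place its borders in a prescribed way, and that this
property of the grammar can be tested with a finite automaton. If the instance has
a solution, then the prescribed borders cross, so that any grammar passing the
test is exponentially ambiguous. Thus, a grammar which passes the test and is
known to have low ambiguity is a finite proof that there is no solution.

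In Section~\ref{sec:main} we deduce the main result: no r.e.\ family of grammars
of subexponential ambiguity generates all unambiguous linear languages. The
nonexistence of hardest languages follows, for the unambiguous languages as well
as for all finite and polynomial degrees of ambiguity. We prove in
Section~\ref{sec:opt} that the bound on the ambiguity cannot be relaxed. Finally,
in Section~\ref{sec:mcfg}, we consider multiple context-free grammars. Here the
test on borders is replaced by a counting argument in the spirit of
Semenov~\cite{semenov}.

\section{Preliminaries and Definitions}

For the basic notions of formal language theory we refer
to~\cite{hopcroftullman}. The length of a string $w$ is denoted by $|w|$, its
reversal by $w^R$, and the empty word by $\epsilon$. All languages are taken
without the empty word.

A \emph{context-free grammar} (CFG) is written $G=(V,\Sigma,R,S)$, where $V$ is
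the set of variables, $\Sigma$ the set of terminals, $R$ the set of productions,
and $S$ the initial symbol. It is \emph{linear} if no right-hand side contains two
occurrences of variables. Linear grammars correspond to one-turn pushdown
automata. The \emph{yield} of a node in a parse tree is the string formed by the
leaves below it.

By $\amb_G(w)$ we denote the number of parse trees of $w$ in $G$. The grammar $G$
is \emph{unambiguous} if $\amb_G(w)\leq 1$ for all $w$. It has \emph{ambiguity
$O(c^n)$} if there is a constant $K$ with $\amb_G(w)\leq Kc^{|w|}$ for all $w$,
and it has \emph{subexponential ambiguity} if this holds for every $c>1$. This
includes all grammars of finite or polynomial ambiguity (see~\cite{wich} for the
possible growth rates). An \emph{unambiguous linear language} is one generated by
an unambiguous linear grammar.

A \emph{transducer} is a nondeterministic finite automaton (NFA) in which each
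transition reads one symbol and writes a string. We only use transducers with at
most one accepting run on each input. This property is decidable. Such a
transducer computes a partial function $f$ with $|f(w)|=O(|w|)$. On nonempty
strings these are exactly the \emph{rational functions}~\cite{berstel}, which
include all homomorphisms.

A language $L_0$ is \emph{hard} for a family $\mathcal F$ if each $L\in\mathcal F$
is equal to $f^{-1}(L_0)$ for some rational function $f$. If also
$L_0\in\mathcal F$, then $L_0$ is a \emph{hardest language} of $\mathcal F$. Since
we allow more reductions than Greibach does, our negative results apply in
particular to her notion.

An \emph{instance} $P$ of Post's correspondence problem consists of a set
$I=\set{1,\ldots,r}$ and two nonerasing homomorphisms
$g_1,g_2:I^*\rightarrow\set{a,b}^*$. A \emph{solution} is a string $y\in I^+$ with
$g_1(y)=g_2(y)$. The instances having a solution form an r.e.\ set, to which the
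halting problem is many-one reducible~\cite{hopcroftullman}. Hence its complement
is productive~\cite{rogers}, which means the following.

\begin{thm}\label{thm:post}
Given an algorithm which enumerates a set $W$ of instances without solutions, one
can compute an instance without solutions which is not in $W$.
\end{thm}

To keep the alphabets fixed, we write indices in the prefix code given by the
homomorphism $\kappa(i)=a^ib$, $i\in I$.

\section{From Grammars to Finite Automata}
\label{sec:aut}

In this section we associate with an instance $P$ a linear language $L_P$, and
with each grammar an NFA which records the borders occurring in its parse trees.

Let $\Gamma=\set{a,b,\$}$. We introduce an alphabet $\Theta$ of \emph{tiles},
consisting of $s_1$, $s_2$, and $t_{\tau,i}$ for $\tau\in\set{1,2}$, $i\in I$. Two
nonerasing homomorphisms $\alpha,\beta:\Theta^*\rightarrow\Gamma^*$ are defined by
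\[
\begin{array}{lll}
\alpha(s_1)=\$, &\quad \alpha(s_2)=\$\$, &\quad \alpha(t_{\tau,i})=\kappa(i),\\
\beta(s_1)=\$\$, &\quad \beta(s_2)=\$, &\quad \beta(t_{\tau,i})=g_\tau(i).
\end{array}
\]
For $y=i_1\ldots i_n\in I^+$, the two \emph{units} of $y$ are
\[
\theta_1(y)=s_1s_2\,t_{1,i_1}\ldots t_{1,i_n}
\quad\mbox{and}\quad
\theta_2(y)=s_2s_1\,t_{2,i_1}\ldots t_{2,i_n}.
\]
Observe that
\begin{equation}\label{eq:unit}
\alpha(\theta_\tau(y))=\$\$\$\,\kappa(y),\qquad
\beta(\theta_\tau(y))=\$\$\$\,g_\tau(y).
\end{equation}
Let $C_P\subseteq\Theta^+$ be the regular set of all concatenations of one or more
units. The \emph{cuts} of $\theta\in C_P$ are the pairs
$(|\alpha(\theta')|,|\beta(\theta')|)$, where $\theta'$ ranges over the nonempty
prefixes of $\theta$.

Over the alphabet $\Gamma\cup\set{0,\#}$ we consider strings of the form
\begin{equation}\label{eq:form}
\lambda_1 0^{n_1}\lambda_2 0^{n_2}\ldots\lambda_p 0^{n_p}\;\#\;
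0^{m_q}\rho_q\ldots 0^{m_2}\rho_2\, 0^{m_1}\rho_1,
\end{equation}
where $\lambda_i,\rho_j\in\Gamma$ and $n_i,m_j\geq 0$. We call $0^{n_i}$ the
\emph{left block} $i$ and $0^{m_j}$ the \emph{right block} $j$. The strings
$\lambda_1\ldots\lambda_p$ and $\rho_1\ldots\rho_q$ are the \emph{labels}. The
string~(\ref{eq:form}) \emph{fits} $\theta\in C_P$ if its labels are
$\alpha(\theta)$ and $\beta(\theta)$, and $n_i=m_j$ for each cut $(i,j)$ of
$\theta$. We define
\[
L_P=\set{w\mid w\mbox{ fits some }\theta\in C_P}.
\]
The strings of $L_P$ with given labels form a bounded language. For $N\geq 1$, let
$w_N(\theta)$ be the string with labels $\alpha(\theta)$ and $\beta(\theta)$ in
which all blocks have length $N$. Clearly, it fits $\theta$.

\begin{lem}\label{lem:witness}
Suppose that $P$ has no solution. Then each $\theta\in C_P$ is determined by the
pair $(\alpha(\theta),\beta(\theta))$, and an unambiguous linear grammar for $L_P$
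can be constructed from $P$.
\end{lem}

\begin{pf}
The strings $\kappa(y)$ and $g_\tau(y)$ in~(\ref{eq:unit}) are nonempty and do not
contain $\$$. Hence the pair determines the number of units of $\theta$ and the
two images of each of them. The first image determines $y$. Since
$g_1(y)\neq g_2(y)$, the second one then determines $\tau$.

Take a deterministic automaton for $C_P$, and introduce a variable $X_e$ for each
of its states $e$. The initial symbol corresponds to the initial state, and
$X_e\rightarrow\#$ is a production if $e$ is accepting. Consider a transition from
$e$ to $e'$ on a tile $t$, with $\alpha(t)=\alpha_1\ldots\alpha_k$ and
$\beta(t)=\beta_1\ldots\beta_l$. Using new variables, we add linear productions
which derive from $X_e$, in exactly one way each, the sentential forms in
\[
\alpha_10^*\alpha_2\ldots 0^*\alpha_k\;0^nX_{e'}0^n\;
\beta_l0^*\ldots\beta_20^*\beta_1,\qquad n\geq 0.
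\]
They generate first the part up to $\alpha_k$, then the part starting at
$\beta_l$, and finally the matching zeros. The parse trees of a string $w$
correspond one-to-one to the sequences $\theta\in C_P$ which $w$ fits. By the
first claim, there is at most one such sequence.
\end{pf}

We now adapt the notion of a border from~\cite{malcherpighizzini}. Consider a
parse tree, in any grammar, of a string of the form~(\ref{eq:form}), and an
internal node $\nu$ whose yield contains $\#$. The \emph{border} of $\nu$ is the
pair $(i,j)$, where $i$ and $j$ are the numbers of leaves from $\Gamma$ to the left
and to the right of its yield, respectively. We say that the tree \emph{has} the
border $(i,j)$.

\begin{lem}\label{lem:nested}
No parse tree has two borders $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$.
\end{lem}

\begin{pf}
All nodes having a border lie on the path from the root to the leaf $\#$. Along
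this path neither component of the border decreases.
\end{pf}

\begin{exmp}
Let $g_1(1)=a$, $g_1(2)=bb$, $g_2(1)=ab$, and $g_2(2)=b$. Then $y=12$ is a
solution, and both units of $y$ have the images $\$\$\$abaab$ and $\$\$\$abb$.
Their cuts are
\[
(1,2),\,(3,3),\,(5,4),\,(8,6)\quad\mbox{and}\quad
(2,1),\,(3,3),\,(5,5),\,(8,6).
\]
By Lemma~\ref{lem:nested}, no tree has both $(1,2)$ and $(2,1)$ as borders.
Producing this conflict is the purpose of the tiles $s_1$ and $s_2$.
\end{exmp}

The next lemma shows that a grammar for $L_P$ must turn all cuts into borders. Its
first step is the argument of Ogden's lemma~\cite{ogden}. We include it because we
need the conclusion for all blocks in one and the same tree.

\begin{lem}\label{lem:forced}
Suppose that $P$ has no solution, and let $G$ be a CFG with $L(G)=L_P$. Then there
is an $N\geq 1$ such that, for each $\theta\in C_P$, every parse tree of
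$w_N(\theta)$ has all cuts of $\theta$ as borders.
\end{lem}

\begin{pf}
Let $G$ have $h$ variables and right-hand sides of length at most $d$, where
$d\geq 2$. Put $N=d^{2h+3}$. Fix $\theta$, a parse tree of $w_N(\theta)$, and a cut
$(i,j)$ of $\theta$. Mark the $N$ leaves of the left block $i$.

Follow a path from the root to a marked leaf, always moving to a child with the
largest number of marked leaves below it. This number decreases only at nodes with
a marked leaf below a child off the path, and then at most by a factor $d$. So
there are at least $2h+3$ such nodes. At least $h+2$ of them have such a child on
the same side of the path. Discard the topmost of these. Among the remaining ones
there are two nodes, $\nu$ above $\nu'$, labeled with the same variable $A$. They
define derivations
\[
S\der xAz,\qquad A\der uAv,\qquad A\der x',
\]
where $w_N(\theta)=xux'vz$ and $ux'v$ is the yield of $\nu$. By our choice, either
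each of $x,u,x'$ or each of $x',v,z$ contains a marked leaf. Hence one of $u,v$ is
a nonempty factor of the left block $i$. Let $s$ denote the other one.

All strings $xu^nx'v^nz$ belong to $L_P$. Thus $s$ does not contain $\#$, and it
lies on one side of $\#$. If $s$ contained a symbol of $\Gamma$, then increasing
$n$ would make one label arbitrarily long and leave the other one unchanged. This
is impossible, because $\alpha$ and $\beta$ are nonerasing. Therefore $s\in 0^*$,
and $xu^2x'v^2z$ has the same labels as $w_N(\theta)$. By
Lemma~\ref{lem:witness}, the sequence which it fits must be $\theta$. Its left
block $i$ is longer than $N$, so its right block $j$ is longer than $N$ as well.
It follows that $s$ is a nonempty factor of the right block $j$.

Since $u$ precedes $v$, we conclude that $u$ lies in the left block $i$ and $v$ in
the right block $j$. Hence $\nu$ has the border $(i,j)$.
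\end{pf}

The constant $N$ does not depend on $\theta$. This allows us to describe the
borders in all slices by one finite automaton. For a nonempty string
$\gamma=\gamma_1\ldots\gamma_k$ over $\Gamma$, let
$[\gamma]=\gamma_10^N\gamma_2\ldots 0^N\gamma_k$, so that
$w_N(\theta)=[\alpha(\theta)]\,0^N\#0^N\,[\beta(\theta)^R]$. Given $P$, an
arbitrary CFG $G=(V,\Sigma,R,S)$, and $N\geq 1$, we define an NFA $\aut(P,G,N)$
over $\Theta$ as follows.
\begin{enumerate}
\item The states are the triples $(A,e,f)$ with $A\in V$ and $0\leq e,f\leq N$.
The initial state is $(S,0,0)$.
\item There is a transition from $(A,e,f)$ to $(B,e',f')$ on the tile $t$ if
\[
A\der 0^e\,[\alpha(t)]\,0^{N-e'}\;B\;0^{N-f'}\,[\beta(t)^R]\,0^f.
\]
\item The state $(A,e,f)$ is accepting if $A\der 0^e\#0^f$.
\end{enumerate}
The construction is effective, since it is decidable whether a variable derives a
given sentential form.

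\begin{lem}\label{lem:nfa}
The automaton $\aut(P,G,N)$ accepts $\theta\in C_P$ if and only if $w_N(\theta)$
has a parse tree in $G$ which has all cuts of $\theta$ as borders.
\end{lem}

\begin{pf}
Let $\theta$ consist of $k$ tiles. Given an accepting run, we compose the
derivations associated with its transitions and with its last state. At the end of
each tile, the left block is completed to $0^{N-e'}0^{e'}=0^N$, and so is the right
one. We obtain a parse tree of $w_N(\theta)$. In it, the variable of the state
reached after $l$ tiles labels a node whose border is the $l$th cut.

Conversely, take a tree as in the statement. Let $\nu_0$ be its root and, for
$1\leq l\leq k$, let $\nu_l$ be a node whose border is the $l$th cut. These nodes
lie on one path and their borders increase strictly, so $\nu_l$ is a descendant of
$\nu_{l-1}$. Let $A_l$ be the label of $\nu_l$, and let $e_l$ and $f_l$ be the
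numbers of leading and trailing zeros of its yield. Then
$(A_0,e_0,f_0)=(S,0,0)$. The part of the tree between $\nu_{l-1}$ and $\nu_l$
gives a transition from $(A_{l-1},e_{l-1},f_{l-1})$ to $(A_l,e_l,f_l)$ on the
$l$th tile. Finally, the yield of $\nu_k$ is $0^{e_k}\#0^{f_k}$.
\end{pf}

We say that $G$ \emph{passes the test} $(P,N)$ if $\aut(P,G,N)$ accepts all
strings of $C_P$. This is an inclusion between regular languages, and so it is
decidable.

\begin{thm}\label{thm:test}
Let $P$ be an instance and $G$ a CFG.
\begin{enumerate}
\item If $P$ has no solution and $L(G)=L_P$, then $G$ passes the test $(P,N)$ for
some $N$.
\item If $P$ has a solution and $G$ passes the test $(P,N)$ for some $N$, then the
ambiguity of $G$ is not subexponential.
\end{enumerate}
\end{thm}

\begin{pf}
Since $w_N(\theta)\in L_P$ for all $\theta\in C_P$, statement (1) follows from
Lemmas~\ref{lem:forced} and~\ref{lem:nfa}.

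To prove (2), let $y$ be a solution. By~(\ref{eq:unit}), the units $\theta_1(y)$
and $\theta_2(y)$ have the same images under $\alpha$ and under $\beta$. Let $p$
and $q$ be the lengths of these images. For $k\geq 1$ and
$\vec\tau=(\tau_0,\ldots,\tau_{k-1})\in\set{1,2}^k$, consider
\[
\theta_{\vec\tau}=\theta_{\tau_0}(y)\ldots\theta_{\tau_{k-1}}(y)\in C_P.
\]
The string $w=w_N(\theta_{\vec\tau})$ does not depend on $\vec\tau$, and its length
is $k(p+q)(N+1)+1$. By Lemma~\ref{lem:nfa}, for each $\vec\tau$ there is a parse
tree $T_{\vec\tau}$ of $w$ which has all cuts of $\theta_{\vec\tau}$ as borders.
For $0\leq l<k$, these include
\[
(lp+1,\,lq+2)\ \mbox{ if }\tau_l=1,\qquad
(lp+2,\,lq+1)\ \mbox{ if }\tau_l=2.
\]
By Lemma~\ref{lem:nested}, no tree has both of these borders. Hence the trees
$T_{\vec\tau}$ are pairwise distinct, and $\amb_G(w)\geq 2^k$.
\end{pf}

Note that statement (2) makes no assumption on $L(G)$. This is essential: we never
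have to check that a grammar generates $L_P$.

\section{Enumerable Families and Hardest Languages}
\label{sec:main}

We are now able to prove the main result.

\begin{thm}\label{thm:main}
Let $\fam$ be an r.e.\ family of CFGs, each of subexponential ambiguity. Then some
unambiguous linear language is not generated by any grammar in $\fam$. An
unambiguous linear grammar for such a language can be computed from an algorithm
which enumerates $\fam$.
\end{thm}

\begin{pf}
Let $W$ be the set of instances $P$ for which there are $G\in\fam$ and $N\geq 1$
such that $G$ passes the test $(P,N)$. Since the test is decidable, an enumeration
of $\fam$ gives an enumeration of $W$. By Theorem~\ref{thm:test}(2), no instance
in $W$ has a solution. Using Theorem~\ref{thm:post}, we compute an instance
$P\notin W$ without solutions. Lemma~\ref{lem:witness} gives an unambiguous linear
grammar for $L_P$. If some $G\in\fam$ generated $L_P$, then
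Theorem~\ref{thm:test}(1) would imply $P\in W$.
\end{pf}

In particular, there is no decidable normal form which guarantees unambiguity and
is available for all unambiguous languages. Formal proofs of unambiguity do not
suffice either.

\begin{cor}
Let $\mathcal T$ be a consistent, recursively axiomatized extension of Peano
arithmetic. There is an unambiguous linear language $L$ such that no CFG
generating $L$ can be proved unambiguous in $\mathcal T$.
\end{cor}

\begin{pf}
The grammars which $\mathcal T$ proves unambiguous form an r.e.\ family. They are
really unambiguous, because $\mathcal T$ is consistent and proves the ambiguity of
each ambiguous grammar by exhibiting two trees. Thus Theorem~\ref{thm:main}
applies.
\end{pf}

To deal with hardest languages, we need the fact that the usual triple
construction does not create ambiguity.

\begin{lem}\label{lem:inverse}
Given a CFG $G_0$ and a transducer computing a rational function $f$, one can
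construct a CFG $G$ such that $L(G)=f^{-1}(L(G_0))$ and
$\amb_G(w)\leq\amb_{G_0}(f(w))$ for each $w\in L(G)$.
\end{lem}

\begin{pf}
Subdivide the transitions, using new states and moves which read nothing, so that
each of them writes at most one symbol. Each input still has at most one accepting
run. For states $p,q$ and an output symbol $\sigma$, consider the sequences of
transitions from $p$ to $q$ which write $\sigma$ in the last step and nothing
before. They form a regular set, which we generate from a variable $[p,\sigma,q]$
by an unambiguous right-linear grammar. In the same way, a variable $[q]$
generates the sequences which lead from $q$ to an accepting state and write
nothing. Each accepting run factors uniquely into sequences of the first kind,
followed by one of the second kind.

For each production $A\rightarrow X_1\ldots X_k$ of $G_0$, $k\geq 0$, and all
states $p_0,\ldots,p_k$, we add the production
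\[
[p_0,A,p_k]\rightarrow[p_0,X_1,p_1]\ldots[p_{k-1},X_k,p_k].
\]
A new initial symbol derives $[q_0,S,q][q]$ for each state $q$, where $q_0$ is the
initial state and $S$ is the initial symbol of $G_0$. The parse trees of the
resulting grammar correspond one-to-one to the pairs formed by an accepting run
and a parse tree in $G_0$ of the output of that run. To obtain $G$, we replace
each transition, regarded as a terminal, by the input which it reads.
\end{pf}

\begin{thm}\label{thm:hard}
If a context-free language is hard for the unambiguous linear languages, then no
CFG generating it has subexponential ambiguity.
\end{thm}

\begin{pf}
Suppose that $G_0$ has subexponential ambiguity. Apply Lemma~\ref{lem:inverse} to
$G_0$ and to each transducer which has at most one accepting run per input. This
produces an r.e.\ family $\fam$. Since $|f(w)|=O(|w|)$ for each of these
transducers, all grammars in $\fam$ have subexponential ambiguity. By
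Theorem~\ref{thm:main}, some unambiguous linear language is not of the form
$f^{-1}(L(G_0))$.
\end{pf}

\begin{cor}\label{cor:hardest}
Neither the unambiguous context-free languages nor the unambiguous linear
languages have a hardest language. The same holds for the languages of unambiguous
finite-turn pushdown automata, and for those of CFGs, or of linear grammars, whose
ambiguity is at most a fixed $k\geq 1$, finite, or polynomial.
\end{cor}

\begin{pf}
Each of these families contains the unambiguous linear languages, and each of its
members has a CFG of subexponential ambiguity.
\end{pf}

\section{Optimality of the Ambiguity Bound}
\label{sec:opt}

In this section we show that subexponential ambiguity is the exact threshold in
Theorems~\ref{thm:main} and~\ref{thm:hard}.

For Theorem~\ref{thm:hard} this is easy. A grammar in Chomsky normal form for
Greibach's language has ambiguity $O(d^n)$ for some $d$. Replacing each terminal
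$\sigma$ by $\sigma^k$ gives a language which is still hard for all context-free
languages, and a grammar of ambiguity $O(d^{n/k})$. Thus any base $c>1$ can be
reached. For Theorem~\ref{thm:main} we are not allowed to pad the languages, and a
different argument is needed.

\begin{thm}\label{thm:opt}
For each $c>1$ there is a decidable family of CFGs, each of ambiguity $O(c^n)$,
which generates all unambiguous context-free languages.
\end{thm}

\begin{pf}
We may assume that $c$ is rational. Given $h$, compute a rational number $x$ with
$0<x<1/(h+1)$, and then an integer $K\geq 1$, such that
\[
(1-(h+1)x)^{-1}\leq\sqrt c\qquad\mbox{and}\qquad x^{-2/K}\leq\sqrt c.
\]
In this proof, the leaves of a tree may also be labeled with variables. A grammar
in Chomsky normal form with $h$ variables belongs to our family if any two trees
with at most $2K$ leaves, the same root label, and the same yield are equal. There
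are finitely many trees to inspect, so the family is decidable.

Each unambiguous language has an unambiguous grammar in Chomsky normal form
without useless variables. This grammar is in the family. Indeed, take two trees
with the same root label and yield. Complete their corresponding leaves in the
same way, and insert them into the same context, to get two parse trees of one
terminal string. These must be equal. In Chomsky normal form, a node is determined
by its label and by the interval of the string which it covers. Hence the leaves
of the two given trees are the same nodes, and the two trees are equal.

Now let $G$ be in the family and consider a parse tree of a string $w$ of length
$n$. As long as the tree has more than $K$ leaves, choose a lowest node with more
than $K$ leaves below it and cut off its subtree, keeping the node itself as a
leaf. Each piece cut off has at most $2K$ leaves, and so does the final remainder.
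Each step reduces the number of leaves by at least $K$, so there are at most $n/K$
steps.

For each chosen node, enclose its original yield in $w$ in a pair of brackets,
labeling the opening one with the variable of the node. The bracketed string
determines the root label and the yield of each piece. By the definition of the
family, it determines each piece, and hence the whole tree. At most $2n/K$
brackets have been inserted, from an alphabet of $h+1$ symbols. Therefore
\begin{align*}
\amb_G(w)&\leq\sum_{l\leq 2n/K}\binom{n+l}{l}(h+1)^l
\leq x^{-2n/K}\sum_{l\geq 0}\binom{n+l}{l}\bigl((h+1)x\bigr)^l\\
&=x^{-2n/K}\,(1-(h+1)x)^{-n-1}\leq c^{n+1},
\end{align*}
as required.
\end{pf}

We also remark that the missing language in Theorem~\ref{thm:main} cannot in
general be bounded, although the proof works on bounded slices. It is decidable
whether a CFG generates a bounded language~\cite{ginsburg}, and in that case it is
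decidable whether it is ambiguous~\cite{ginsburgullian}. Hence the unambiguous
grammars of bounded languages form a decidable family.

\section{Multiple Context-Free Languages}
\label{sec:mcfg}

One might hope to recover an enumeration, or a hard language, by passing to
unambiguous grammars of a stronger kind. In this section we rule this out for
multiple context-free grammars.

In a \emph{multiple context-free grammar} (MCFG)~\cite{seki}, each variable derives
tuples of strings of a fixed dimension, which is $1$ for the initial symbol. A rule
has the form
\[
A(t_1,\ldots,t_d)\leftarrow B_1(\vec x_1),\ldots,B_k(\vec x_k),\qquad k\geq 0,
\]
where $\vec x_1,\ldots,\vec x_k$ are tuples of pairwise distinct placeholders and
$t_1,\ldots,t_d$ are strings of terminals and placeholders. As is customary, we
require each placeholder to occur exactly once in $t_1\ldots t_d$. If each $B_i$
derives a tuple, then $A$ derives the tuple obtained by substituting these for the
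placeholders. A derivation is a tree of rules, and $\amb_G(w)$ is the number of
derivations of $w$. Every CFG can be read as an MCFG of dimension $1$.

Since the components of a tuple may interleave, we no longer have
Lemma~\ref{lem:nested}. The new test checks instead that a grammar generates only
correct strings, and that it has as many derivations as it would need if $P$ had
no solution. For $\tau\in\set{1,2}$ let
\[
K_\tau=\set{\kappa(y)\,\#\,g_\tau(y)^R\,\$\mid y\in I^+},
\qquad K_P=K_1\cup K_2.
\]
The languages $K_1$ and $K_2$ have obvious unambiguous linear grammars, and they
are disjoint if and only if $P$ has no solution. In that case $K_P$ is an
unambiguous linear language. Since $\$$ is an end marker, $K_P^+$ is then an
unambiguous context-free language.

A function $r:\Sigma^*\rightarrow\mathbb Q$ is \emph{recognizable} if
$r(w)=\vec u\,\mu(w)\,\vec v$, where $\mu$ is a homomorphism into the rational
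square matrices of some order, $\vec u$ is a row vector, and $\vec v$ is a column
vector. Recognizable functions include the characteristic function $\chi_X$ of
each regular language $X$. They are effectively closed under linear combinations,
pointwise products, and the Cauchy product
$(r*r')(w)=\sum_{w=w_1w_2}r(w_1)r'(w_2)$; see~\cite{berstelreutenauer}. The next
proof uses the linear-algebra method known from weighted word and tree
automata~\cite{berstelreutenauer,seidl}.

\begin{lem}\label{lem:inclusion}
Given an instance $P$ and an MCFG $G$, it is decidable whether $L(G)\subseteq K_P$,
and whether $L(G)\subseteq K_P^+$.
\end{lem}

\begin{pf}
First, we represent both languages as the zero sets of recognizable functions. For
$\sigma_1\ldots\sigma_n\in\set{a,b}^*$, let
$\val(\sigma_1\ldots\sigma_n)=\sum_j\sigma_j3^{j-1}$, where $a$ counts as $1$ and
$b$ as $2$. This function is injective. Let $\Phi$ be the regular set of strings
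$\kappa(y)\#x\$$ with $y\in I^+$ and $x\in\set{a,b}^*$. Define
\[
r_\tau(\kappa(y)\#x\$)=\val(g_\tau(y))-\val(x^R),
\]
and $r_\tau(w)=0$ for $w\notin\Phi$. The function $r_\tau$ is recognizable. In
fact, a finite control can decode $\kappa$ and check membership in $\Phi$, the pair
$(\val(g_\tau(y)),3^{|g_\tau(y)|})$ changes linearly when an index is appended to
$y$, and so does the pair $(\val(x^R),1)$ when a symbol is appended to $x$.

The pointwise product $s=r_1^2r_2^2$ is nonnegative, and a string $w\in\Phi$
belongs to $K_P$ if and only if $s(w)=0$. Hence $K_P$ and $K_P^+$ are the zero sets
of
\[
s+(1-\chi_\Phi)\qquad\mbox{and}\qquad
\chi_{\Phi^*}*s*\chi_{\Phi^*}+(1-\chi_{\Phi^+}),
\]
respectively.

It remains to decide whether a function $r(w)=\vec u\,\mu(w)\,\vec v$ vanishes on
$L(G)$. Associate with a tuple $(w_1,\ldots,w_d)$ the tensor
$\mu(w_1)\otimes\cdots\otimes\mu(w_d)$. Let $V_A$ be the linear span of the tensors
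of the tuples derived from $A$. In a rule, each placeholder occurs exactly once.
So each entry of the resulting tensor is a fixed linear combination of products
which contain exactly one entry from the tensor of each $B_i$. In other words,
each rule acts as a computable multilinear map.

Starting with empty bases, we repeatedly apply these maps to basis vectors, and we
add a result to the appropriate basis whenever it lies outside its span. The
process stops, because the dimensions are bounded. Each vector added is the tensor
of a derivable tuple, and by multilinearity the final spans are closed under all
rules. Hence they are the spaces $V_A$. Finally, $r$ vanishes on $L(G)$ if and only
if $\vec u\,X\,\vec v=0$ for each $X$ in the basis of $V_S$.
\end{pf}

We now count strings and derivations. Let
$f_\tau(z)=\sum_{i\in I}z^{|\kappa(i)|+|g_\tau(i)|}$, and let $z_0>0$ be the least
number at which $f_1$ or $f_2$ takes the value $1$. For $0\leq z<z_0$ we have
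\[
F(z):=\sum_{w\in K_1}z^{|w|}+\sum_{w\in K_2}z^{|w|}
=\frac{z^2f_1(z)}{1-f_1(z)}+\frac{z^2f_2(z)}{1-f_2(z)}.
\]
On this interval, $F$ increases continuously from $0$ to $\infty$. Let $\zeta$ be
the unique point of the interval with $F(\zeta)=1$. For an MCFG $G$, put
\[
Z(P,G)=\sum_w\amb_G(w)\,\zeta^{|w|}\in[0,\infty].
\]

\begin{lem}\label{lem:count}
Given $P$ and $G$, it is decidable whether $Z(P,G)=\infty$, and whether
$Z(P,G)\geq 1$.
\end{lem}

\begin{pf}
If $L(G)$ is empty, then $Z(P,G)=0$. Otherwise, remove the variables which occur
in no derivation of a string of $L(G)$. For each remaining variable $A$, let $Z_A$
be the sum of $\zeta^n$ over all derivations from $A$, where $n$ is the total
length of the derived tuple. Then $Z_S=Z(P,G)$. By induction on the height of the
derivations, the values $Z_A$ form the least solution in $[0,\infty]$ of the system
\[
Y_A=\sum_{A(t_1,\ldots,t_d)\leftarrow B_1,\ldots,B_k}
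\zeta^{\,l}\,Y_{B_1}\cdots Y_{B_k},
\]
where $l$ is the number of terminals in $t_1\ldots t_d$.

Since each variable occurs in a derivation from $S$ and $\zeta>0$, if $Z_S$ is
finite then all $Z_A$ are finite. Thus $Z_S=\infty$ if and only if the system has
no solution in the nonnegative reals, and $Z_S\geq 1$ if and only if each such
solution satisfies $Y_S\geq 1$. The number $\zeta$ is defined by polynomial
conditions. So both statements belong to the first-order theory of the ordered
field of real numbers, which is decidable~\cite{tarski}.
\end{pf}

\begin{thm}\label{thm:mcfg}
Let $\fam$ be an r.e.\ family of MCFGs.
\begin{enumerate}
\item If all grammars in $\fam$ are unambiguous, then some unambiguous linear
language is not generated by any of them.
\item If all grammars in $\fam$ have subexponential ambiguity, then some
unambiguous context-free language is not generated by any of them.
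\end{enumerate}
\end{thm}

\begin{pf}
Let $H(z)=\sum_{w\in K_P}z^{|w|}$. If $P$ has no solution, then $H(\zeta)=1$. If
$P$ has a solution, then $F$ counts some string twice, and $H(\zeta)<1$.

To prove (1), let $W$ be the set of instances $P$ such that $L(G)\subseteq K_P$ and
$Z(P,G)\geq 1$ for some $G\in\fam$. By Lemmas~\ref{lem:inclusion}
and~\ref{lem:count}, $W$ is r.e. For $P\in W$ and such a grammar $G$, unambiguity
gives $1\leq Z(P,G)\leq H(\zeta)$, so $P$ has no solution. By
Theorem~\ref{thm:post}, there is an instance $P\notin W$ without solutions. If some
$G\in\fam$ generated the unambiguous linear language $K_P$, we would get
$Z(P,G)=H(\zeta)=1$ and hence $P\in W$.

To prove (2), let $W$ be the r.e.\ set of instances $P$ such that
$L(G)\subseteq K_P^+$ and $Z(P,G)=\infty$ for some $G\in\fam$. Suppose that
$P\in W$, as witnessed by $G$, and that $P$ has a solution. The power series $H$
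converges on $[0,z_0)$, so it is continuous there. Hence $H(\zeta')<1$ for some
$\zeta'>\zeta$. Since the ambiguity of $G$ is subexponential, there is a constant
$K$ with $\amb_G(w)\leq K(\zeta'/\zeta)^{|w|}$ for all $w$. We obtain
\[
Z(P,G)\leq K\sum_{w\in K_P^+}(\zeta')^{|w|}
=K\sum_{n\geq 1}H(\zeta')^n<\infty,
\]
a contradiction. So no instance in $W$ has a solution, and again there is an
instance $P\notin W$ without solutions. If some $G\in\fam$ generated $K_P^+$, we
would get $Z(P,G)\geq\sum_{n\geq 1}H(\zeta)^n=\infty$ and hence $P\in W$.
\end{pf}

Theorem~\ref{thm:main} is not a special case of this result, since it provides a
\emph{linear} language against grammars of subexponential ambiguity.

\begin{cor}
No language with an unambiguous MCFG is hard for the unambiguous linear languages.
No language with an MCFG of subexponential ambiguity is hard for the unambiguous
context-free languages. In particular, for each $d\geq 1$, the languages of
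unambiguous MCFGs of dimension at most $d$ have no hardest language, and neither
have those of all unambiguous MCFGs.
\end{cor}

\begin{pf}
Lemma~\ref{lem:inverse} carries over to MCFGs. Attach a pair of states to each
component of each variable. Replace each rule by all its copies obtained by placing
states before, between, and after the symbols of each $t_j$, and treat terminals as
before. Since each placeholder occurs exactly once, the derivations again
correspond to the pairs formed by an accepting run and a derivation of its output.
We can now repeat the proof of Theorem~\ref{thm:hard}, using
Theorem~\ref{thm:mcfg} in place of Theorem~\ref{thm:main}.
\end{pf}

\section{Conclusion}

We have shown that the unambiguous context-free languages and the unambiguous
linear languages have no hardest language, even under rational functions. The
reason is that these families cannot be presented by an enumerable collection of
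unambiguous grammars. Allowing subexponential ambiguity does not help, while any
fixed exponential rate does. Analogous negative results have been obtained for
multiple context-free grammars.

Our arguments rest on decidable tests applied to grammars. They do not cover
unambiguous conjunctive and Boolean grammars, for which even emptiness is
undecidable, and we leave the existence of hardest languages for these two
families open. They also say nothing about more powerful reductions, such as
logarithmic-space reductions, whose inverse images need not be context-free.

\end{document}
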